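\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}

\title{The analyticity region of the hard sphere gas.\\ Beyond the spectral threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the pressure of the $d$-dimensional hard-sphere gas is analytic for
$0\le z\,V_d(R)\le\beta^{d/2}$, where $V_d(R)$ is the excluded volume, if
$\beta<2(2-\log2)/(e\log 2)=1.3871\ldots$ and $d$ is large. This range is exponentially
larger than the best previous one, the spectral threshold $(e/2+o(1))^{d/2}$.
We also show that analyticity extends strictly beyond the spectral threshold in every
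dimension $d\ge2$.
\end{abstract}

\vskip.5cm

G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller \cite{G+} have recently proved that
the pressure of the hard-sphere gas is analytic up to an activity determined by the minimum of
the Fourier transform of the excluded ball. In this letter we cross that threshold in every
dimension $d\ge2$, and by an exponentially large factor when $d$ is large. The gain comes from
applying a spectral bound to the random region left free by the spheres, rather than to the
whole space.

\vglue.5truecm

Let $g$ be the indicator function of the ball $\{|x|\le R\}$ of $\R^d$. Hard spheres of diameter
$R$ in a bounded measurable set $\Lambda$ have grand partition function
$$
\Xi(z,\Lambda)=\sum_{n\ge0}\frac{z^n}{n!}\int_{\Lambda^n}\prod_{i<j}\bigl[1-g(x_i-x_j)\bigr]\,dx_1\dots dx_n ,
$$
and the pressure is the limit of $|\Lambda|^{-1}\log\Xi(z,\Lambda)$ along growing cubes. By scaling
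we take $R=1$. We write $V=V_d(R)=\int g$, $\nu=d/2$, and $B(x)$ for the closed unit ball
centered at $x$. Let $z_d$ be the supremum of the numbers $z_0$ such that some complex
neighborhood of $[0,z_0]$, independent of $\Lambda$, contains no zero of $\Xi(\cdot,\Lambda)$.
By the Yang--Lee theorem \cite{YL}, the pressure is analytic on $[0,z_d)$.

The cluster expansion excludes zeros from the disc $|z|V<1/e$ (see \cite[Chapter 4]{Ru}).
Fern\'andez, Procacci and Scoppola \cite{FPS} enlarged this disc, reaching $|z|V\le0.5107$ for
$d=2$. No such disc can extend past $|z|V=1$ \cite{Gr}, so a much larger region has to follow
the positive axis. There Michelen and Perkins \cite{MP} obtained $z_dV\ge e$. The best
estimate known to us is that of \cite{G+}, which builds on a spectral gap found by Kondratiev,
Kuna and Ohlerich \cite{KKO}:
\begin{equation}\label{spec}
z_d\;\ge\;\frac1\delta,\qquad \delta=-\min_k\hat g(k),\qquad \hat g(k)=\int g(x)e^{-ik\cdot x}dx .
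\end{equation}
The ratio $V/\delta$ is about $7.559$ for $d=2$ and $11.604$ for $d=3$, and it equals
$(e/2+o(1))^{d/2}$ as $d\to\infty$, where $e/2=1.3591\ldots$ We prove the following.

\begin{theorem}
{\rm(i)} $\displaystyle\liminf_{d\to\infty}\,(z_dV)^{2/d}\;\ge\;\beta_*:=\frac{2\,(2-\log2)}{e\log2}=1.3871\ldots$

{\rm(ii)} $z_d>1/\delta$ for every $d\ge2$.
\end{theorem}

We first derive a general condition for analyticity, and then verify it in the two cases.

\vglue.5truecm

The starting point is a differential identity for the pair correlation. A {\it profile} is a
measurable function $a:\R^d\to[0,1]$ of bounded support. Let $\Xi_a(z)$ be the partition
function with $dx_i$ replaced by $a(x_i)dx_i$, so that $\Xi(z,\Lambda)=\Xi_{\one_\Lambda}(z)$.
For a real activity $t\ge0$, let $\E_{a,t}$ be the corresponding Gibbs expectation over
configurations $\eta$ of centers. The {\it free profile} $a^\eta$ equals $0$ on
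$\bigcup_{y\in\eta}B(y)$ and equals $a$ elsewhere. We abbreviate $a^{\{y\}}$ to $a^y$, and we often
omit the arguments $a$ and $t$. Put
$$
u_a(x)=\E_{a,t}\,a^\eta(x)=a(x)\,\frac{\Xi_{a^x}}{\Xi_a},\qquad
w_a(x,y)=u_a(x)\bigl[u_{a^x}(y)-u_a(y)\bigr].
$$
Thus $tu$ is the density and $t^2w$ is the truncated pair correlation, which is symmetric.
We have $a/\Xi_a\le u\le a$ and $|w(x,y)|\le a(x)a(y)$. We may therefore regard $u$ and $w$ as bounded
bilinear forms on real $L^2(a\,dx)$, namely $u(\f,\psi)=\int u\f\psi$ and
$w(\f,\psi)=\iint\f(x)w(x,y)\psi(y)$. At $t=0$ we have $u=a$ and $w(x,y)=-a(x)g(x-y)a(y)$.

For a quantity $X_a$ depending on $a$ and $t$, define
$$
\DD X_a=\partial_tX_a-\int a(y)\,X_{a^y}\,dy .
$$
Termwise differentiation shows that $\DD\bigl(\Xi_a\,\E_{a,t}\Phi(a^\eta)\bigr)=0$ for every bounded
function $\Phi$ of the free profile. This applies to $\Xi$, to $\Xi u$, and to
$\Xi\,(w+u\otimes u)$, because
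$$
w(x,y)+u(x)u(y)=[1-g(x-y)]\;\E\bigl[a^\eta(x)a^\eta(y)\bigr].
$$
The product rule then gives
$\DD(\Xi\,u\otimes u)=-\int a(y)\,\Xi_{a^y}\,(u_{a^y}-u)\otimes(u_{a^y}-u)\,dy$, that is,
\begin{equation}\label{ric}
\DD(\Xi w)=\Xi\;wu^{-1}w,\qquad (wu^{-1}w)(x,x')=\int_{\{a>0\}}\frac{w(x,y)\,w(y,x')}{u(y)}\,dy .
\end{equation}
This is the continuum form of the trickle-down equation of Anari, Koehler and Vuong \cite{AKV}.
Chen, Chen, Chen, Yin and Zhang \cite{C+} used that equation to obtain the threshold analogous to
(\ref{spec}) for the hard-core model on graphs. As in the matrix trickle-down method \cite{ALO},
we shall compare $w$ with a non-constant multiple of $u$.

Let $n(a)$ be the largest number of points of $\{a>0\}$ at mutual distances greater than $1$.
Since $n(a^y)<n(a)$ whenever $a(y)>0$, equation (\ref{ric}) can be studied by induction on $n(a)$.

\begin{lemma}\label{crit}
Let $W(x,b)\ge0$ be a bounded measurable function of a point $x$ and a profile $b$, and let
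$\omega$ be bounded and piecewise continuous on $[0,z_0]$. Suppose that for all profiles $a,b$, all
$\f\in L^2(b\,dx)$, all $x$ and all $0<t\le z_0$,
\begin{gather}
-\langle b\f,\,g*(b\f)\rangle\;\le\;\int W(y,b)\,b(y)\f(y)^2dy,\label{A}\\
\E_{a^x,t}\,W(x,a^\eta)\;\le\;\omega(t).\label{B}
\end{gather}
Then $z_d\ge z_0$, provided that
\begin{equation}\label{cond}
\int_0^{z_0}\omega(t)\,dt\;<\;1 .
\end{equation}
\end{lemma}

The expectation in (\ref{B}) is the Gibbs expectation for $a$, conditioned on $B(x)$ being empty.
The constant choice $W=\omega=\delta$ gives back (\ref{spec}).

\begin{proof}
{\it Step 1: a bound on $w$.} Let $\theta(t)=(1-\int_0^t\omega)^{-1}$, so that $\theta'=\omega\theta^2$, and
$$
m(x)=\E_{a,t}\bigl[a^\eta(x)W(x,a^\eta)\bigr]=u(x)\,\E_{a^x,t}W(x,a^\eta)\le\omega\,u(x).
$$
We claim that the form $A_a=\Xi\,(\theta m-w)$ is nonnegative on $[0,z_0]$. At $t=0$ this is (\ref{A}).
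Let $M=\frac12u^{-1}(\theta m+w)$, a bounded operator on $L^2(a\,dx)$. From $\DD(\Xi m)=0$ and
(\ref{ric}) we get
$$
(\partial_tA_a)(\f,\f)=2A_a(\f,M\f)+\int a(y)A_{a^y}(\f,\f)\,dy
+\Xi\,\theta^2\!\int m\Bigl(\omega-\frac mu\Bigr)\f^2 .
$$
The last term is nonnegative, and so is the middle one by induction on $n(a)$. Hence
$A_a(\f_t,\f_t)$ is nondecreasing along every solution of $\dot\f_t=-M\f_t$. The value of $\f_t$
can be prescribed at any one time, so the claim follows.

In the other direction, the form $\Xi(w+Vu)$ is nonnegative at $t=0$, and its image under $\DD$ is
nonnegative by (\ref{ric}). By induction it stays nonnegative. Write $\|\f\|_u^2=\int u\f^2$, and
use $\|\cdot\|_u$ also for the associated norm of a bilinear form. We have shown that
$\|w\|_u\le K$ on $[0,z_0]$, with $K$ independent of $a$.

{\it Step 2: exponential decay.} For $0<|q|\le1$ the kernel $w^q(x,y)=e^{q\cdot(x-y)}w(x,y)$ also
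solves (\ref{ric}), and $\|w^q-w\|_u\le2V|q|$ at $t=0$. Let $\e(t)=3V|q|e^{(2K+1)t}$, and fix
$|q|=\alpha$ so small that $\e(z_0)\le1$. We claim that $\|w^q-w\|_u\le\e(t)$.

Suppose this holds for all $a^y$ with $a(y)>0$, and for $a$ up to time $t$. Up to that time we have
$\|w^qu^{-1}w^q-wu^{-1}w\|_u\le(2K+1)\e=\e'$. The quantity
$Y=\frac12\Xi\,(\|\f\|_u^2+\|\psi\|_u^2)$ satisfies $\DD Y=0$, so integration of (\ref{ric}) yields
$$
\Xi\,(w^q-w)(\f,\psi)\le2V\alpha\,Y(0)+\int_0^t(\e Y'+\e'Y)\,ds=\e(t)Y(t)-V\alpha\,Y(0).
$$
As $Y(0)\ge Y(t)/\Xi$, the norm inequality is strict at time $t$. The claim follows by continuity in $t$
and induction on $n(a)$. Thus $\|w^q\|_u\le K+1$. If the supports of $\f$ and $\psi$ are separated
by a slab of width $r$, we choose $q$ normal to the slab and obtain
\begin{equation}\label{dec}
|w(\f,\psi)|\le(K+1)\,e^{-\alpha r}\,\|\f\|_u\|\psi\|_u .
\end{equation}

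{\it Step 3: absence of zeros.} This step is a version of the argument of Dobrushin and Shlosman
\cite{DS}; see also \cite{G+}. Fix $0<t\le z_0$, put $H_a=\Xi_a(z)/\Xi_a(t)$, and divide $\R^d$ into
the cells $j+[0,1)^d$, $j\in\mathbb Z^d$. We find $\e,r_0>0$, independent of $t$, such that for
$|z/t-1|\le r_0$, every profile $a$ and every cell $Q$,
\begin{equation}\label{ind}
H_a\ne0,\qquad |H_a/H_{a'}-1|\le\e,\qquad\text{where } a'=a\one_{Q^c}.
\end{equation}
Together with the classical disc around the origin, this proves the lemma.

We use induction on the number of cells that meet $\{a>0\}$, and may assume that $Q$ is one of them.
Measure distances between cells in the maximum norm of $\mathbb Z^d$, and let $L\ge2$ be an integer.
Let $b$ and $c$ be the restrictions of $a$ to the cells at distance at most $L$, and at least $L+2$,
from $Q$. Put $b'=b\one_{Q^c}$, and let $\xi$ be the part of $\eta$ in the cells at distance $L+1$.
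Given $\xi$, the inside and the outside do not interact, so
\begin{equation}\label{fac}
H_a=\E_{a,t}\bigl[(z/t)^{|\xi|}H_{b^\xi}H_{c^\xi}\bigr],\qquad
H_{a'}=\E_{a',t}\bigl[(z/t)^{|\xi|}H_{b'^\xi}H_{c^\xi}\bigr].
\end{equation}

The two laws of $\xi$ have a relative density proportional to $\Xi_{b^\xi}(t)/\Xi_{b'^\xi}(t)$. Write
$b^\xi=b(1-\one_S)$, where $S$ lies in the cells at distance $L$, and let
$\tilde b=b(1-s\one_Q)(1-s'\one_S)$. Then
$$
\partial_s\partial_{s'}\log\Xi_{\tilde b}(t)=\frac{t^2\,w_{\tilde b}(\one_Q,\one_S)}{(1-s)(1-s')} .
$$
Split $S$ into $2d$ parts, each separated from $Q$ by a slab of width $L-1$. Apply (\ref{dec}), use
$u_{\tilde b}\le\tilde b$, and integrate over $s,s'\in[0,1]$. This gives
$$
\Bigl|\log\frac{\Xi_{b^\xi}(t)\,\Xi_{b'}(t)}{\Xi_{b'^\xi}(t)\,\Xi_b(t)}\Bigr|\le\gamma:=8d\,z_0^2(K+1)(2L+1)^{d/2}e^{-\alpha(L-1)} .
$$
So the relative density lies between $e^{-2\gamma}$ and $e^{2\gamma}$. Put $n=(2L+5)^d$, fix $L$ with
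$12n(e^{2\gamma}-1)\le1$, and let $\e=1/(100n)$.

The profiles $c^\xi$ and $c$ differ in at most $n$ cells. Remove these cells one at a time from
both. By the induction hypothesis, $X=H_{c^\xi}/H_c$ satisfies $|X-1|\le3n\e$. Hence
$$
|\E_{a,t}X-\E_{a',t}X|\le3n\e\,(e^{2\gamma}-1)\le\e/4 .
$$
The factors $(z/t)^{|\xi|}H_{b^\xi}$ and $(z/t)^{|\xi|}H_{b'^\xi}$ are averages of powers of $z/t$ whose
exponents are bounded in terms of $L$ and $d$. They are therefore within $\e/16$ of $1$ if $r_0$ is small.
By (\ref{fac}), the numbers $H_a/H_c$ and $H_{a'}/H_c$ are within $1/2$ of $1$ and within $\e/2$ of each
other. This proves (\ref{ind}).
\end{proof}

\vglue.5truecm

To use condition (\ref{cond}) in high dimension we need a geometric fact. For a profile $a$, let $G_a$
be the operator $\psi\mapsto\sqrt a\;g*(\sqrt a\,\psi)$ on $L^2(\R^d)$. We shall see that $G_a$ can have
a negative eigenvalue of modulus larger than $V\beta^{-\nu}$, with $\beta<\beta_*$, only if it also has an
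exponentially larger positive one.

We begin with the Gaussian density $p_T$ of covariance $T$ times the identity in place of $g$. Let $a$ be
a profile with $\int a>0$, and let $\lambda>0$ be the norm of the compact operator
$\psi\mapsto\sqrt a\;p_T*(\sqrt a\,\psi)$. Its kernel is nonnegative, so $\lambda$ has a normalized
eigenfunction $\psi\ge0$. The function $f=\sqrt a\,\psi$ is bounded and satisfies
$\lambda f=a\,(p_T*f)$ and $\|f\|_2\le1$. Moreover
$$
\mu(dk)=\lambda^{-1}(2\pi)^{-d}\,e^{-T|k|^2/2}\,|\hat f(k)|^2\,dk
$$
is a probability measure. The next lemma says that $\mu$ lives on low frequencies unless $\lambda$ is
small. It is a variant of the dimensional estimates along entropic interpolations due to Ripani \cite{Ri}
and to Clerc, Conforti and Gentil \cite{CCG}.

\begin{lemma}\label{heat}
Let $\zeta=\frac Td\int|k|^2\mu(dk)$. Then $\zeta<1$ and $\lambda\le e^{-\nu F(\zeta)}$, where
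$F(\zeta)=\log\frac{1+\zeta}{1-\zeta}-\zeta$.
\end{lemma}

\begin{proof}
Let $h_s=\lambda^{-1/2}p_s*f$ and $\rho_s=h_sh_{T-s}$, which is a probability density. For $0<s<T$ the
function $h_s$ is positive and has Gaussian decay, and the derivatives of $\log h_s$ grow at most
polynomially. This justifies the integrations by parts below. Put
$$
I(s)=\int\rho_s\,|\nabla\log h_s|^2,\qquad E=\int\nabla h_s\cdot\nabla h_{T-s}=\frac{d\,\zeta}T>0 .
$$
Then $I(T/2)=E$, and $I(s)I(T-s)\ge E^2$ by the Cauchy--Schwarz inequality. A positive solution of the
heat equation satisfies
$$
(\partial_s-\tfrac12\Delta)(h\log h)=-\frac{|\nabla h|^2}{2h},\qquad
(\partial_s-\tfrac12\Delta)\frac{|\nabla h|^2}{h}=-h\,\|\nabla^2\log h\|_{\rm HS}^2 .
$$
We integrate both identities against $h_{T-s}$. Since $h_0/h_T=a/\lambda\le1/\lambda$, the first gives
\begin{equation}\label{ent}
\frac12\int_0^TI(s)\,ds=\int\rho_0\log\frac{h_0}{h_T}\le-\log\lambda .
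\end{equation}
Since $\int\rho_s\,\Delta\log h_s=-(I+E)$, the second gives
$$
I'=-\int\rho_s\|\nabla^2\log h_s\|_{\rm HS}^2\le-\frac{(I+E)^2}d .
$$
For $0<s\le T/2$ put $\sigma=(T-2s)E/d$, which ranges over $[0,\zeta)$. Integrating from $s$ to $T/2$, we find
$(I(s)+E)^{-1}\le(1-\sigma)/(2E)$. Hence $\sigma<1$ and $I(s)\ge E\frac{1+\sigma}{1-\sigma}\ge E$, so that
$$
I(s)+I(T-s)\ge I(s)+\frac{E^2}{I(s)}\ge2E\,\frac{1+\sigma^2}{1-\sigma^2}.
$$
Therefore $\int_0^TI\,ds\ge d\int_0^\zeta\frac{1+\sigma^2}{1-\sigma^2}\,d\sigma=d\,F(\zeta)$, and (\ref{ent})
concludes the proof.
\end{proof}

Until part (i) is proved, we fix $\beta$ with $e/2<\beta<\beta_*$, put
$$
\kappa=V\beta^{-\nu},
$$
and assume that $d$ is large enough, depending on $\beta$.

\begin{lemma}\label{geo}
There is $c=c(\beta)>0$ such that $G_a\ge-\kappa-e^{-cd}\,\|G_a\|$ for every profile $a$.
\end{lemma}

\begin{proof}
We use the following facts about Bessel functions \cite{Wa}:
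$$
\hat g(k)=V\,\Gamma(\nu+1)\Bigl(\frac2{|k|}\Bigr)^{\nu}J_\nu(|k|)=V\prod_{n\ge1}\Bigl(1-\frac{|k|^2}{j_{\nu,n}^2}\Bigr),
$$
all the zeros $j_{\nu,n}$ exceed $\nu$, $|J_\nu|\le1$, and $\nu^{1/3}J_\nu(\nu)$ has a positive limit.
Put $r=|k|/\nu$ and $\tau_*=1-\log2$. By the product formula, $\log(\hat g/V)$ is a concave function of
$r^2\in[0,1]$. It vanishes at $r=0$, and by Stirling's formula it is at least $-\nu\tau_*$ at $r=1$.
Using Stirling's formula also for $r\ge1$, we get
\begin{equation}\label{bes}
\hat g\ge Ve^{-\nu\tau_*r^2}\quad(r\le1),\qquad
|\hat g|\le3\sqrt\nu\,Ve^{-\nu\tau_*}r^{-\nu}\quad(r\ge1).
\end{equation}

The function $F$ is increasing and $F(\tau_*)=\log\beta_*$. So we can fix
$0<\zeta_1<\zeta_2<\tau<\tau_*$, depending only on $\beta$, with $F(\zeta_1)\ge\log\beta$. Let
$T=2\tau/\nu$, so that $T|k|^2/d=\tau r^2$ and $\hat p_T=e^{-\nu\tau r^2}$. Define
$$
N=3\sqrt\nu\,Ve^{-\nu(\tau_*-\tau)},\qquad N'=Ve^{-\nu(\tau_*-\tau)\zeta_2/\tau}.
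$$
For $1\le r\le1.1$ we have $\log r\ge\tau(r^2-1)$, hence $|\hat g|\le N\hat p_T$. For $r\ge1.1$ we have
$|\hat g|\le\kappa/4$, because $1.1\,e/2>\beta_*$. With the first bound of (\ref{bes}), this shows that
for all $k$
\begin{equation}\label{low}
\hat g\;\ge\;\bigl(N'\,\one_{\{\tau r^2\le\zeta_2\}}-N\bigr)\,\hat p_T-\kappa/4 .
\end{equation}
In particular $G_a\ge-N\lambda-\kappa/4$, with $\lambda$ as in Lemma \ref{heat}.

If $\lambda\le\beta^{-\nu}$, then $N\lambda\le\kappa/4$ and we are done. Otherwise Lemma \ref{heat} gives
$\zeta<\zeta_1$, and Markov's inequality gives $\mu(\tau r^2\le\zeta_2)\ge1-\zeta_1/\zeta_2$. By (\ref{low}),
$$
\|G_a\|\ge\langle f,g*f\rangle\ge\bigl[(1-\zeta_1/\zeta_2)N'-N\bigr]\lambda-\kappa/4 .
$$
The ratio $N/N'$ is exponentially small in $d$. Hence $N\lambda\le e^{-cd}(\|G_a\|+\kappa/4)$ for some $c>0$,
and the lemma follows.
\end{proof}

\vglue.5truecm

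It remains to exploit the fact that a free profile rarely has a large positive eigenvalue: a point
surrounded by much free volume is unlikely to be free itself. Local conditioning of this kind was used
for hard spheres in \cite{JJP}, and combined with rearrangement in \cite{GKLP}.

We first observe that for any two profiles
\begin{equation}\label{ries}
\int b\ge V(0.7)^\nu,\quad\int b'\ge V2^{-\nu}\qquad\Longrightarrow\qquad
\langle b,g*b'\rangle\le d^{-2}\int b\int b' .
\end{equation}
Indeed, by the Riesz rearrangement inequality and the bathtub principle \cite[Theorems 3.7 and 1.14]{LL},
the product $\langle b,g*b'\rangle$ does not decrease if $b$ and $b'$ are replaced by the indicators of centered
balls with the same integrals. The squared radii of these balls are at least $0.7$ and $0.5$. Let $X,X'$ be
independent uniform points in them. Outside an event of exponentially small probability,
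$|X|^2+|X'|^2\ge0.95\cdot1.2$ and $2X\cdot X'\le0.05\,(|X|^2+|X'|^2)$, which forces $|X-X'|>1$. This proves
(\ref{ries}).

Since $1/\beta_*>0.72$, we have $\kappa/2\ge V(0.7)^\nu$. So (\ref{ries}) has two consequences for a profile
$b$ with $\int b\ge\kappa/2$. Taking for $b'$ the indicator of the set below, we get
\begin{equation}\label{c1}
\Bigl|\Bigl\{x:\ \int_{B(x)}b>\frac12\int b\Bigr\}\Bigr|\le V2^{-\nu}.
\end{equation}
Taking $b'=b$, keeping only the term with $d$ particles in $\Xi_b$, and using a union bound over pairs, we get
\begin{equation}\label{c2}
\Xi_b(t)\ge\frac{(t\int b)^d}{2\,d!}\ge\frac{10^d}2\qquad\text{if } t\int b\ge10\,d .
\end{equation}

We now construct $W$. Given any profile $b$, let $D=g*b$. We say that $x$ {\it shields} $y$ if
$D(y)>\kappa$ and $\int_{B(x)\cap B(y)}b>D(y)/2$. Let $\mathcal R(x)$ be the set of $y\in B(x)$ such that
neither of $x,y$ shields the other, and define
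\begin{equation}\label{W0}
W_0(x,b)=\kappa+\int_{\mathcal R(x)}b(y)\,\frac{\kappa+D(y)}{\kappa+D(x)}\,dy\;\le\;3V .
\end{equation}
By (\ref{c1}), applied to $b\one_{B(y)}$, the points that shield a given $y$ fill a volume of at most $V2^{-\nu}$.
By Schur's test, the kernel $g(x-y)\one_{\{y\notin\mathcal R(x)\}}$ therefore has norm at most
$2V2^{-\nu/2}$ on $L^2(\R^d)$. This is at most $\kappa$, because $\beta_*<\sqrt2$. For $y\in\mathcal R(x)$ we use
$$
2|\f(x)\f(y)|\le\f(x)^2\,\frac{\kappa+D(y)}{\kappa+D(x)}+\f(y)^2\,\frac{\kappa+D(x)}{\kappa+D(y)} .
$$
Altogether,
\begin{equation}\label{schur}
|\langle b\f,g*(b\f)\rangle|\le\int W_0\,b\f^2 .
\end{equation}

Let $\e=e^{-cd}$, with $c$ from Lemma \ref{geo}, and consider the thinned profile $b'=b/(1+\e W_0/\kappa)$.
If $\psi$ vanishes outside $\{b>0\}$ and $\sqrt{b'}\,\psi=b\f$, then
$\|\psi\|_2^2=\int(1+\e W_0/\kappa)\,b\f^2$. So (\ref{schur}) gives $\|G_{b'}\|\le\kappa/\e$, and
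Lemma \ref{geo} gives $G_{b'}\ge-2\kappa$. The latter inequality is exactly (\ref{A}) with
$$
W=2\kappa+2\e\,W_0 .
$$

To check (\ref{B}), fix $x$, draw $\eta$ according to $\E_{a^x,t}$, and let $b=a^\eta$. The points $y$ with
$D(y)\le\kappa+20d/t$ contribute at most $2\kappa+20d/t$ to the integral in (\ref{W0}).

Next fix $y\in B(x)$, and let $\mathcal A$ be the event that $b(y)>0$, that $D(y)>\kappa+20d/t$, and that $x$ does not
shield $y$. Condition on $\eta'=\eta\setminus B(y)$. Then $\eta\cap B(y)$ has the Gibbs law of the profile
$b_1=a^{\eta'}\one_{B(y)\setminus B(x)}$, so it is empty with probability $1/\Xi_{b_1}(t)$. On $\mathcal A$ it is
empty, whence $b=a^{\eta'}$ and
$$
\int b_1\ge\frac{D(y)}2>\frac\kappa2+\frac{10d}t .
$$
The quantity $\int b_1$ depends only on $\eta'$, so by (\ref{c2}) the event $\mathcal A$ has probability at most
$2\cdot10^{-d}$. The integrand in (\ref{W0}) is at most $2V/\kappa$. Hence the points with $D(y)>\kappa+20d/t$
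contribute at most $4V^210^{-d}/\kappa\le\kappa$ in expectation. Thus (\ref{B}) holds with
$$
\omega(t)=2\kappa+2\e\min\{3V,\;4\kappa+20d/t\}.
$$
For $z_0=1/(4\kappa)$, splitting the integral at $t=1/V$, we obtain
$$
\int_0^{z_0}\omega\,dt\le\frac12+2e^{-cd}\bigl(4+20\,d\log(z_0V)\bigr)=\frac12+O(d^2e^{-cd})<1 .
$$
Lemma \ref{crit} now gives
$$
z_d\,V\;\ge\;\tfrac14\,\beta^{d/2}
$$
for all large $d$. As $\beta<\beta_*$ was arbitrary, part (i) of the theorem is proved.

\vglue.5truecm

We turn to a fixed dimension $d\ge2$; from now on constants may depend on $d$. The gain here comes from the
holes that the spheres make in the free profile, as in Lifshitz-tail estimates for random operators.
Fix $k_0$ such that $\hat g\ge-\delta/2$ outside $[-k_0,k_0]^d$. We use Kovrijkine's form of the
Logvinenko--Sereda theorem \cite{Ko} (see also \cite[Theorem 7]{EV}). It provides $C=C(d,k_0)$ such that
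\begin{equation}\label{kov}
\|f\|_{L^2(\R^d)}\le(C/\gamma)^{C(s+1)}\,\|f\|_{L^2(S)}
\end{equation}
whenever $f\in L^2$, $\hat f$ is supported in $[-k_0,k_0]^d$, and $S$ fills at least a fraction $\gamma$ of every
axis-parallel cube of side $s$.

Let $\ell$ be large, $L=\exp(\ell^{3/2})$ and $v=2^{-d-1}V$. Tile $\R^d$ with cubic blocks of side $\ell$. A block
is {\it porous} for the profile $b$ if it meets $\{b\le1/2\}$ in volume at least $v$. A point $p$ is {\it good}
if all the blocks that meet $Q_p=p+[-L,L]^d$ are porous.

Let $p$ be good, let $\f$ vanish outside $Q_p$, and put $f=b\f$. Write $f=f_1+f_2$, where $\hat f_1$ is the
restriction of $\hat f$ to $[-k_0,k_0]^d$. The set $S=\{b\le1/2\}\cup Q_p^c$ fills at least a fraction
$v(2\ell)^{-d}$ of every cube of side $2\ell$. We have
$$
U:=\int b\f^2-\|f\|_2^2\ge\|f\|_{L^2(S)}^2,\qquad
\delta\int b\f^2+\langle f,g*f\rangle\ge\delta U+\frac\delta2\|f_2\|_2^2 .
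$$
By (\ref{kov}), $\|f_1\|_2\le e^{O(\ell\log\ell)}(\sqrt U+\|f_2\|_2)$. Since
$\int b\f^2=U+\|f_1\|_2^2+\|f_2\|_2^2$, it follows that
\begin{equation}\label{gap}
-\langle f,g*f\rangle\le(\delta-\gamma_\ell)\int b\f^2,\qquad\gamma_\ell=e^{-C_1\ell\log\ell}\le\delta ,
\end{equation}
for a constant $C_1$. If $p$ is not good, the same inequality holds with $0$ in place of $\gamma_\ell$.

To localize a general $\f$, take a smooth real $\chi$ supported in $[-1,1]^d$ with $\int\chi^2=1$, and let
$\chi_p(x)=L^{-d/2}\chi((x-p)/L)$. For $|x-y|\le1$,
$$
\int\chi_p(x)\chi_p(y)\,dp=1-\frac12\int\bigl(\chi_p(x)-\chi_p(y)\bigr)^2dp=1-O(L^{-2}).
$$
Applying (\ref{gap}) to $\chi_p\f$ and integrating over $p$, we obtain (\ref{A}) with
$$
W(x,b)=\delta+C_2L^{-2}-\gamma_\ell\int\chi_p(x)^2\,\one_{\{p\text{ is good for }b\}}\,dp .
$$

Now draw $\eta$ according to $\E_{a^x,t}$ and let $b=a^\eta$. Each block contains $n\ge c_1\ell^d$ balls
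$B_1,\dots,B_n$ of radius $1/2$, at mutual distances greater than $1$ and disjoint from $B(x)$, where $c_1>0$.
Each of them has volume $2v$. If the block is not porous, then no $B_j$ contains a point of $\eta$, and
$\int_{B_j}b\ge v/2$ for every $j$. Conditioning on $\eta\setminus\bigcup_jB_j$ as before, we see that this has
probability at most $(1+tv/2)^{-n}$.

So for $t\ge1/(2\delta)$, a given $p$ fails to be good with probability $O(L^de^{-c_2\ell^d})$, where $c_2>0$.
This is at most $1/2$ for large $\ell$, because $d>3/2$. Hence (\ref{B}) holds for all $t>0$ with
$$
\omega(t)=\delta+C_2L^{-2}-\tfrac12\gamma_\ell\,\one_{\{t\ge1/(2\delta)\}},
\qquad\text{and}\qquad
\int_0^{1/\delta}\omega\,dt=1+\frac{C_2L^{-2}-\gamma_\ell/4}{\delta}.
$$
Since $L^{-2}=e^{-2\ell^{3/2}}=o(\gamma_\ell)$, this integral is smaller than $1$ for large $\ell$. Condition
(\ref{cond}) then holds for some $z_0>1/\delta$, which proves part (ii).

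\vglue.5truecm

In numbers, part (i) gives $z_dV\ge(1.177)^d$ for large $d$, against $(1.1658\ldots+o(1))^d$ from
(\ref{spec}). The gain exceeds $(1.01)^d$. In dimensions $2$ and $3$ we pass the values $7.559\ldots$ and
$11.604\ldots$ strictly, but we have not made the margin explicit.

We have not determined the exact growth rate of $z_dV$. We conjecture that $(z_dV)^{2/d}\to3/2$, on the basis of the
following calculation, which we only sketch. Between two thin concentric shells of squared radii $r$ and $s$ near $3/4$,
the kernel $g$ has norm
$$
V\left(\frac{4rs-(r+s-1)^2}{4\sqrt{rs}}\right)^{\nu}e^{o(d)} .
$$
For $r\ne s$ and $r+s=3/2$ this is exponentially larger than the geometric mean of the norms on the two shells
separately. After thinning one shell, we get a profile for which the least eigenvalue of $G_a$ is close to $-\|G_a\|$,
with $\|G_a\|^{1/\nu}$ close to $\frac23V^{1/\nu}$. This indicates that Lemma \ref{geo} fails for $\beta>3/2$. The
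conjecture concerns zero-freeness uniformly in $\Lambda$; the pressure itself may well be analytic much further.

\end{document}
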